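# A short proof of the carré du champ identity for reaction–diffusion equations with multiplicative noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cerrai and Da Prato established the identity $\mathcal K\varphi^2=2\varphi\,\mathcal K\varphi+\Gamma(\varphi)$ on the domain of the Kolmogorov operator of a stochastic reaction–diffusion equation in the space of continuous functions. We prove it with two changes of measure and the scalar Itô formula. The proof differentiates neither the flow nor the coefficients, so their $C^2$ hypothesis is not needed. We also show that the assertion $\varphi^2\in D(\mathcal K)$ must be corrected when the noise coefficient is unbounded, and we give its exact form.

## 1. The result

Let $E=C_0([0,1])$, with the supremum norm $\|\cdot\|_\infty$. Let $H=L^2(0,1)$, with norm $\|\cdot\|$, inner product $\langle\cdot,\cdot\rangle$ and orthonormal basis $e_i(\xi)=\sqrt2\sin(i\pi\xi)$. Let $A$ be the Dirichlet Laplacian, $S_t=e^{tA}$, and $W$ a cylindrical Wiener process on $H$.

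For continuous $f,g:[0,1]\times\mathbb R\to\mathbb R$ and $x\in E$, write $f(x)$ for the function $\xi\mapsto f(\xi,x(\xi))$, and likewise $g(x)$. Functions act on $H$ by multiplication. We consider

$$dX=(AX+f(X))\,dt+g(X)\,dW,\qquad X_0=x\in E, \tag{1}$$

under two assumptions.

**(A1)** There are $L,\beta>0$ and $m\ge1$ such that $|g|\ge\beta$ and, for all $\xi$ and all $\rho\ne\sigma$,

$$-L(1+|\rho|+|\sigma|)^{m-1}\le\frac{f(\xi,\rho)-f(\xi,\sigma)}{\rho-\sigma}\le L,\qquad \left|\frac{g(\xi,\rho)-g(\xi,\sigma)}{\rho-\sigma}\right|\le L .$$

**(A2)** Equation (1) has a unique mild solution $X^x$ with continuous paths in $E$, and $\mathbb E\sup_{t\le1}\|X^x_t\|_\infty^p\le c_p(1+\|x\|_\infty)^p$ for all $p\ge1$.

Hypotheses 1 and 2 of Cerrai and Da Prato [4] imply both. Indeed, (A1) follows by the mean value theorem, and (A2) is Cerrai's well-posedness theorem [3], which is also the starting point of [4]. References to [4] are to its arXiv version.

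As in [4, §2], $C_b(E)$ is the space of bounded continuous functions, with supremum norm $\|\cdot\|_0$. Put

$$P_t\psi(x)=\mathbb E\,\psi(X^x_t),\qquad R_\lambda\psi(x)=\int_0^\infty e^{-\lambda t}P_t\psi(x)\,dt\quad(\lambda>0).$$

The Kolmogorov operator is defined by $(\lambda-\mathcal K)^{-1}=R_\lambda$ on $C_b(E)$. We write

$$\|\varphi\|_{\mathcal K}=\|\varphi\|_0+\|\mathcal K\varphi\|_0,\qquad w(x)=(1+\|x\|_\infty)^{m-1}.$$

Constants $C$ depend only on the constants in (A1) and (A2).

**Theorem.** *Assume (A1) and (A2), and let $\varphi\in D(\mathcal K)$.*

**(a)** *We have $\varphi\in C^1_b(E)$ and $D\varphi(x)h=\langle\nabla\varphi(x),h\rangle$, where $\nabla\varphi(x)\in H$ satisfies*

$$\|\nabla\varphi(x)\|\le C\|\varphi\|_{\mathcal K},\qquad \|\nabla\varphi(x)-\nabla\varphi(y)\|\le C\|\varphi\|_{\mathcal K}\,(w(x)+w(y))\,\|x-y\|^{1/4}.$$

*Consequently the function*

$$\Gamma(\varphi)(x):=\sum_{i=1}^\infty|D\varphi(x)(g(x)e_i)|^2=\|g(x)\nabla\varphi(x)\|^2$$

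*is continuous, and $\Gamma(\varphi)(x)\le C\|g(x)\|_\infty^2\|\varphi\|_{\mathcal K}^2$.*

**(b)** *Put $\chi=2\varphi\,\mathcal K\varphi+\Gamma(\varphi)$. At every point of $E$, and for all $t,\lambda>0$,*

$$\varphi^2=R_\lambda(\lambda\varphi^2-\chi),\qquad P_t\varphi^2-\varphi^2=\int_0^tP_s\chi\,ds,\qquad \lim_{s\downarrow0}\frac{P_s\varphi^2-\varphi^2}{s}=\chi. \tag{2}$$

*The integrals converge absolutely.*

**(c)** *We have $\varphi^2\in D(\mathcal K)$ if and only if $\Gamma(\varphi)$ is bounded, which is always so when $g$ is bounded. In that case*

$$\mathcal K\varphi^2=2\varphi\,\mathcal K\varphi+\sum_{i=1}^\infty|D\varphi(\cdot)(g(\cdot)e_i)|^2. \tag{3}$$

### Relation to the original statement

Theorem 7.2 of [4] asserts $\varphi^2\in D(\mathcal K)$ and (3) for every $\varphi\in D(\mathcal K)$, without assuming that $g$ is bounded. It is deduced there from the resolvent identity in (2), which part (b) proves in full generality. Thus the assertion holds for every admissible $g$ once $\mathcal K\varphi^2$ is allowed to grow quadratically. It holds literally for bounded $g$, which covers all the applications in [4, §8].

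The literal assertion is false for general $g$. In Example 1, the hypotheses of [4] hold, yet $\varphi$ and $\varphi^2$ both lie in $D(\mathcal K)$ only if $\varphi$ is constant.

A footnote in [4] describes the functions in $C_b(E)$ as uniformly continuous, unlike the definition in its §2. By (a), $\chi$ is uniformly continuous on bounded sets, and on all of $E$ if $m=1$ and $g$ is bounded. Example 2 shows that uniform continuity on $E$ can fail under the hypotheses of [4], even for $g=1$.

### Previous work and what is new

For additive noise, the identity on a core in the Hilbert space setting is due to Da Prato, Debussche and Goldys [6]. For (1), the only proof we know is that of [4]. It uses:

- the first and second variation equations;
- a Bismut–Elworthy–Li formula, transferred from $H$ to $E$;
- a three-parameter approximation of $\mathcal K$;
- an Itô formula in $E$;
- an Ornstein–Uhlenbeck regularization of the data.

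None of these is used below. The new step is an *approximate* Bismut formula (Lemma 3), in which the heat semigroup replaces the derivative of the flow. This one formula constructs $\nabla\varphi$, proves its Hölder continuity, and identifies the martingale part of $\varphi(X_t)$. The Hölder estimate, the removal of differentiability assumptions on $f$ and $g$, and the two examples are not in [4].

Several ideas are borrowed.

- The use of positivity in Lemma 1 comes from [4]. It also appears in Xie [14], who proves a bound like Lemma 2 for reflected equations with bounded $g$, and in Shang, Zhai and Zhang [12].
- Lemma 2 is a coupling by change of measure, as in [1, 13].
- Lemma 3 adapts Bismut's shift of the noise [2] (see also [9]). It leaves a small residual, as Hairer and Mattingly do in [11].
- The relation between martingale integrands and gradients is familiar from backward equations. Fuhrman and Tessitore [10] use it to define a generalized gradient for locally Lipschitz functions.

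## 2. Standard tools

Besides (A2), we use the following classical facts. General references are [5, 7].

**(T1) Lipschitz equations.** Suppose the drift and diffusion coefficients are predictable random functions of $(s,\xi,\rho)$, bounded at $\rho=0$ and uniformly Lipschitz in $\rho$. Picard iteration gives a unique mild (equivalently, weak) solution, continuous in $E$ and with finite moments. Uniqueness also holds up to a stopping time.

In particular, replacing $f$ by $f_n(\xi,\rho)=f(\xi,(-n)\vee\rho\wedge n)$ does not change $X^x$ before $\|X^x\|_\infty$ reaches $n$. So $X^x$ is a measurable function of $x$ and $W$, and $X^x_{r+\cdot}$ is the solution started at $X^x_r$ and driven by $W_{r+\cdot}-W_r$.

**(T2) Second moments.** Let $p_r$ be the Dirichlet heat kernel and $\sigma$ a bounded function. Stochastic integrals are estimated by Itô's isometry and the Hilbert–Schmidt bound

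$$\|S_r\circ\sigma\|_{\rm HS}^2=\int_0^1p_{2r}(\xi,\xi)\,\sigma(\xi)^2\,d\xi\le r^{-1/2}\|\sigma\|^2 .$$

We use Gronwall's lemma in this form: if $y\ge0$ is bounded and $y(s)\le c+c'\int_0^s(s-r)^{-1/2}y(r)\,dr$ for $0<s\le t\le1$, then $y\le c''c$ on $(0,t]$, where $c''$ depends only on $c'$.

**(T3) Girsanov's theorem.** Let $q$ be a bounded predictable $H$-valued process, and put

$$\mathcal E_s=\exp\Big(\int_0^s\langle q_r,dW_r\rangle-\frac12\int_0^s\|q_r\|^2dr\Big).$$

Under $\mathbb Q=\mathcal E_t\mathbb P$, the process $\widetilde W=W-\int_0^\cdot q_r\,dr$ is a cylindrical Wiener process on $[0,t]$. Pinsker's inequality gives

$$\mathbb E|\mathcal E_t-1|\le(-2\,\mathbb E\log\mathcal E_t)^{1/2}=\Big(\mathbb E\int_0^t\|q_s\|^2ds\Big)^{1/2}.$$

**(T4) Martingale representation.** A square-integrable martingale $M$ in the augmented filtration of $W$ has the form $M_t=M_0+\int_0^t\langle Z_s,dW_s\rangle$, with $Z$ predictable and $\mathbb E\int_0^t\|Z_s\|^2ds<\infty$ for all $t$.

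**(T5) Positivity** (Donati-Martin and Pardoux [8]). Consider

$$dv=(Av+av+k)\,ds+bv\,dW,\qquad v_0=h\in E, \tag{4}$$

where $a,b$ are predictable random fields and $k$ is bounded and deterministic. If $a,b$ are bounded and $h,k\ge0$, then $v\ge0$.

We recall the proof, which is unaffected by the randomness of $a$ and $b$. Let $v^n$ solve (4) with $W$ projected onto $e_1,\dots,e_n$. Itô's formula for the squared norm of the negative part gives $\mathbb E\|(v_s^n)^-\|^2\le C_n\int_0^s\mathbb E\|(v_r^n)^-\|^2dr$, so $v^n\ge0$. By (T2) and dominated convergence, $y(s)=\limsup_n\mathbb E\|v_s-v_s^n\|^2$ is bounded and satisfies Gronwall's inequality with $c=0$. Hence $v^n_s\to v_s$.

## 3. Three lemmas

Throughout this section $0<t\le1$. For a function $\psi$ on $E$, let

$$[\psi]=\sup_{x\ne y}\frac{|\psi(x)-\psi(y)|}{\|x-y\|}$$

be its Lipschitz constant for the norm of $H$.

**Lemma 1 (stability).** *Let $v$ be a continuous solution of (4) on $[0,t]$. Suppose that $|b|\le L$ and $-\alpha_s\le a_s\le L$ for some continuous adapted real process $\alpha$. Then, with $C$ depending only on $L$,*

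$$\sup_{s\le t}\mathbb E\|v_s\|^2\le C\Big(\|h\|+\int_0^t\|k_r\|\,dr\Big)^2 .$$

*Proof.* Replacing $a$ by $a\vee(-n)$ does not change $v$ before $\alpha$ reaches $n$. By Fatou's lemma we may therefore assume that $a$ is bounded. By linearity we may assume $h,k\ge0$. Then $v\ge0$ by (T5), so $av\le Lv$ and

$$0\le v_s\le S_sh+\int_0^sS_{s-r}(k_r+Lv_r)\,dr+\int_0^sS_{s-r}\,b_rv_r\,dW_r .$$

By (T2),

$$\mathbb E\|v_s\|^2\le3\Big(\|h\|+\int_0^t\|k_r\|\,dr\Big)^2+6L^2\int_0^s(s-r)^{-1/2}\,\mathbb E\|v_r\|^2dr .$$

Apply Gronwall's lemma. ∎

The difference of two solutions of (1) solves (4) with $k=0$, where $a$ and $b$ are the difference quotients of $f$ and $g$ (with $0/0=0$). Hence

$$\mathbb E\|X^x_s-X^y_s\|^2\le C\|x-y\|^2,\qquad s\le1. \tag{5}$$

**Lemma 2 (smoothing).** *For bounded Borel $\psi$, we have $[P_t\psi]\le Ct^{-1/2}\|\psi\|_0$.*

*Proof.* The truncations $f_n$ in (T1) satisfy (A1) with the same constants, and the corresponding functions $P^n_t\psi$ converge pointwise to $P_t\psi$. So it suffices to treat globally Lipschitz $f$, with $C$ depending only on $L$ and $\beta$.

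Fix $x,h\in E$, and put $X=X^x$ and $\theta_s=1-s/t$. By (T1), the equation

$$dv=\Big(Av+\frac{f(X+\theta v)-f(X)}{\theta}\Big)ds+\frac{g(X+\theta v)-g(X)}{\theta}\,dW,\qquad v_0=h,$$

has a continuous solution on $[0,t]$, because its coefficients vanish at $v=0$ and are Lipschitz uniformly in $s<t$. Lemma 1 gives $\mathbb E\|v_s\|^2\le C\|h\|^2$.

By the product rule, $Y=X+\theta v$ satisfies $Y_0=x+h$, $Y_t=X_t$ and

$$dY=(AY+f(Y))\,ds+g(Y)\,(dW-q\,ds),\qquad q=\frac{v}{t\,g(Y)} .$$

Let $\tau=t\wedge\inf\{s:\|v_s\|\ge N\}$, and apply (T3) to $q\mathbf 1_{[0,\tau]}$. Let $\widetilde Y$ be the solution of (1) started at $x+h$ and driven by $\widetilde W$. It agrees with $Y$ up to time $\tau$, so $\widetilde Y_t=X_t$ on $\{\tau=t\}$. Therefore

$$\begin{aligned}|P_t\psi(x+h)-P_t\psi(x)|&=\big|\mathbb E[\mathcal E_t\,\psi(\widetilde Y_t)-\psi(X_t)]\big|\\&\le\|\psi\|_0\big(\mathbb E|\mathcal E_t-1|+2\,\mathbb P(\tau<t)\big)\\&\le\|\psi\|_0\big(Ct^{-1/2}\|h\|+2\,\mathbb P(\tau<t)\big).\end{aligned}$$

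Let $N\to\infty$. ∎

We now define the approximate gradient:

$$B_t\varphi(x)=\mathbb E\big[\varphi(X^x_t)\,\Xi^x_t\big]\in H,\qquad \Xi^x_t=\frac1t\int_0^tS_s\,\frac1{g(X^x_s)}\,dW_s .$$

Since $1/g$ is bounded and Lipschitz in $\rho$, (T2) and (5) give

$$\mathbb E\|\Xi^x_t\|^2\le Ct^{-3/2},\qquad \mathbb E\|\Xi^x_t-\Xi^y_t\|^2\le Ct^{-3/2}\|x-y\|^2 . \tag{6}$$

By (5), (6) and the Cauchy–Schwarz inequality,

$$\|B_t\varphi(x)-B_t\varphi(y)\|\le Ct^{-3/4}(\|\varphi\|_0+[\varphi])\,\|x-y\| . \tag{7}$$

**Lemma 3 (approximate Bismut formula).** *Let $\varphi$ be bounded, with $[\varphi]<\infty$. If $x,h\in E$ and $\|h\|_\infty^2\le t$, then*

$$|P_t\varphi(x+h)-P_t\varphi(x)-\langle B_t\varphi(x),h\rangle|\le Cw(x)\,t^{1/4}[\varphi]\,\|h\|+Ct^{-1}\|\varphi\|_0\|h\|^2 .$$

*Proof.* Put $X=X^x$ and apply (T3) to $q_s=S_sh/(t\,g(X_s))$. Note that $\int_0^t\langle q_s,dW_s\rangle=\langle\Xi^x_t,h\rangle$. Let $Y$ be the solution of (1) started at $x+h$ and driven by $\widetilde W$. Since $P_t\varphi(x+h)=\mathbb E_{\mathbb Q}\varphi(Y_t)$, the expression to be estimated equals

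$$\mathbb E_{\mathbb Q}[\varphi(Y_t)-\varphi(X_t)]+\mathbb E\big[\varphi(X_t)\,(\mathcal E_t-1-\langle\Xi^x_t,h\rangle)\big]. \tag{8}$$

Put $\varepsilon=\|h\|^2/(\beta^2t)\le\beta^{-2}$. Then $\|q_s\|^2\le\varepsilon/t$, so $\mathbb E\,\mathcal E_s^2\le e^\varepsilon$ for $s\le t$. Hence

$$\mathcal E_t-1-\langle\Xi^x_t,h\rangle=\int_0^t(\mathcal E_s-1)\langle q_s,dW_s\rangle$$

has second moment at most $\varepsilon(e^\varepsilon-1)\le C\varepsilon^2$. This bounds the second term of (8).

For the first term, observe that $v=Y-X$ solves (4) under $\mathbb Q$, with noise $\widetilde W$, difference quotients $a$ and $b$, and $k_s=-S_sh/t$. Lemma 1 gives $\mathbb E_{\mathbb Q}\|v_s\|^2\le C\|h\|^2$. At time $t$ the forcing cancels the initial datum, since $S_th+\int_0^tS_{t-s}k_s\,ds=0$. Thus

$$v_t=\int_0^tS_{t-s}\,a_sv_s\,ds+\int_0^tS_{t-s}\,b_sv_s\,d\widetilde W_s .$$

The moment bounds (A2) apply to $Y$ under $\mathbb Q$. Up to a constant they also apply to $X$ under $\mathbb Q$, because $\mathbb E\,\mathcal E_t^2\le C$. So (A1) gives $\mathbb E_{\mathbb Q}\|a_s\|_\infty^2\le Cw(x)^2$. By Cauchy–Schwarz and (T2),

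$$\mathbb E_{\mathbb Q}\|v_t\|\le C\big(w(x)\,t+t^{1/4}\big)\|h\| .$$

Multiplying by $[\varphi]$ bounds the first term of (8). ∎

## 4. Proof of the Theorem

We may assume $\|\varphi\|_{\mathcal K}\le1$. Write $\varphi=R_1\psi$, where $\psi=\varphi-\mathcal K\varphi$. Differentiating $e^{-t}P_t\varphi=\int_t^\infty e^{-s}P_s\psi\,ds$ gives Dynkin's formula

$$P_t\varphi-\varphi=\int_0^tP_s\mathcal K\varphi\,ds . \tag{9}$$

By Lemma 2 and the semigroup law, $[P_s\psi]$ and $[P_s\mathcal K\varphi]$ are at most $C(s\wedge1)^{-1/2}$. Integrating, we obtain

$$[\varphi]\le C,\qquad [P_t\varphi-\varphi]\le Ct^{1/2}\quad(t\le1). \tag{10}$$

### Step 1. The gradient

Fix $x\in E$. For $z\in H$ put

$$\ell(z)=\limsup_{h\in E,\ \|h\|_\infty\to0}\frac{|\varphi(x+h)-\varphi(x)-\langle z,h\rangle|}{\|h\|}.$$

The function $\ell$ is $1$-Lipschitz. Since $E$ is dense in $H$, it also satisfies $\|z-z'\|\le\ell(z)+\ell(z')$. Lemma 3 and (10) give

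$$\ell(B_t\varphi(x))\le Cw(x)\,t^{1/4}.$$

So $B_t\varphi(x)$ is Cauchy in $H$ as $t\downarrow0$. Its limit $\nabla\varphi(x)$ satisfies

$$\ell(\nabla\varphi(x))=0,\qquad \|B_t\varphi(x)-\nabla\varphi(x)\|\le Cw(x)\,t^{1/4}. \tag{11}$$

As $\|h\|\le\|h\|_\infty$, the function $\varphi$ is Fréchet differentiable on $E$, with $D\varphi(x)h=\langle\nabla\varphi(x),h\rangle$. Moreover $\|\nabla\varphi(x)\|\le[\varphi]\le C$.

By (7) and (11),

$$\|\nabla\varphi(x)-\nabla\varphi(y)\|\le C(w(x)+w(y))\,t^{1/4}+Ct^{-3/4}\|x-y\| .$$

If $0<\|x-y\|\le1$, take $t=\|x-y\|$. If $\|x-y\|>1$, use the bound on $\nabla\varphi$. The formula for $\Gamma(\varphi)$ is Parseval's identity. This proves (a).

### Step 2. The martingale part of $\varphi(X)$

Let $X=X^x$, and let $(\mathcal F_t)$ be the augmented filtration of $W$. By (9) and the Markov property, $\varphi(X_t)-\int_0^t\mathcal K\varphi(X_s)\,ds$ is a martingale. It is bounded on finite time intervals, so (T4) gives

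$$d\varphi(X_t)=\mathcal K\varphi(X_t)\,dt+\langle Z_t,dW_t\rangle . \tag{12}$$

Put $U=Z/g(X)$. We claim that $U_r=\nabla\varphi(X_r)$ almost everywhere for $dr\otimes\mathbb P$.

Restarting the equation at time $r$ gives

$$B_t\varphi(X_r)=\mathbb E\big[\varphi(X_{r+t})\,\Xi\mid\mathcal F_r\big],\qquad \Xi=\frac1t\int_r^{r+t}S_{s-r}\,\frac1{g(X_s)}\,dW_s .$$

Insert

$$\varphi(X_{r+t})=\varphi(X_r)+\int_r^{r+t}\mathcal K\varphi(X_s)\,ds+\int_r^{r+t}\langle Z_s,dW_s\rangle .$$

The first term contributes $0$. By (6), the second contributes a vector of norm at most $t\cdot Ct^{-3/4}$. By Itô's isometry, the third contributes $\mathbb E\big[\frac1t\int_0^tS_sU_{r+s}\,ds\mid\mathcal F_r\big]$. Since $U_r$ is $\mathcal F_r$-measurable, Jensen's inequality yields, for every $T$,

$$\mathbb E\int_0^T\|B_t\varphi(X_r)-U_r\|^2dr\le CT\,t^{1/2}+2\sup_{s\le t}\,\mathbb E\int_0^T\|S_sU_{r+s}-U_r\|^2dr .$$

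The right side tends to $0$ with $t$, because translations are continuous in $L^2$ and $S$ is a strongly continuous contraction semigroup. On the other hand, $B_t\varphi(X_r)\to\nabla\varphi(X_r)$ pointwise by (11). This proves the claim.

In particular, $\|Z_r\|^2=\Gamma(\varphi)(X_r)$ almost everywhere.

### Step 3. Squaring

Using (12), apply the scalar Itô formula to $e^{-\lambda t}\varphi(X_t)^2$. The stochastic integral has mean zero because $\varphi$ is bounded. Hence, for $\lambda\ge0$,

$$e^{-\lambda t}P_t\varphi^2(x)-\varphi^2(x)=\int_0^te^{-\lambda s}P_s(\chi-\lambda\varphi^2)(x)\,ds .$$

For $\lambda>0$, let $t\to\infty$. Since $\Gamma(\varphi)\ge0$ and all the other functions are bounded, monotone convergence gives the first identity in (2), with absolute convergence. The case $\lambda=0$ is the second identity.

The function $\chi$ is continuous and grows at most quadratically. So $P_s\chi(x)\to\chi(x)$ as $s\downarrow0$ by (A2), which gives the third identity. This proves (b).

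If $\Gamma(\varphi)$ is bounded, then $\lambda\varphi^2-\chi\in C_b(E)$. The first identity in (2) then says that $\varphi^2\in D(\mathcal K)$ and $\mathcal K\varphi^2=\chi$. Conversely, if $\varphi^2\in D(\mathcal K)$, then (9) for $\varphi^2$ and the third identity give $\chi=\mathcal K\varphi^2$. So $\Gamma(\varphi)$ is bounded. This proves (c). ∎

## 5. Sharpness

This section is not used in the proof above. Both examples satisfy Hypotheses 1 and 2 of [4].

### Example 1. The function $\Gamma(\varphi)$ need not be bounded

*Let $f=0$ and $g(\xi,\rho)=\sqrt{1+\rho^2}$. If $\varphi$ and $\varphi^2$ both belong to $D(\mathcal K)$, then $\varphi$ is constant.*

Note that $D(\mathcal K)$ contains nonconstant functions, since $\lambda R_\lambda\psi\to\psi$ pointwise as $\lambda\to\infty$.

*Proof.* Fix $x\in E$ and $\kappa>0$. By (5), the functions $y_n(t)=\mathbb E\|X_t^{x+\kappa e_n}-X^x_t\|^2$ are uniformly bounded on $[0,1]$. By (T2),

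$$y_n(t)\le\kappa^2e^{-2\pi^2n^2t}+\int_0^t(t-s)^{-1/2}y_n(s)\,ds .$$

Gronwall's lemma, applied to $\limsup_n y_n$, shows that $y_n(t)\to0$ for $0<t\le1$. By (9),

$$|\varphi(x+\kappa e_n)-\varphi(x)|\le2t\,\|\mathcal K\varphi\|_0+[\varphi]\,y_n(t)^{1/2}.$$

So $\varphi(x+\kappa e_n)\to\varphi(x)$. In the same way, $\varphi(\kappa e_n)\to\varphi(0)$.

By (c), $\Gamma(\varphi)\le M^2$ for some $M$. For $0\le\theta\le1$ we have $g(\kappa e_n)\le(1+\|x\|_\infty)\,g(\theta x+\kappa e_n)$. Hence

$$|\varphi(x+\kappa e_n)-\varphi(\kappa e_n)|\le M\int_0^1\Big\|\frac{x}{g(\theta x+\kappa e_n)}\Big\|\,d\theta\le M(1+\|x\|_\infty)^2\Big\|\frac1{g(\kappa e_n)}\Big\| .$$

The last norm equals $(1+2\kappa^2)^{-1/4}$. Letting $n\to\infty$ and then $\kappa\to\infty$ gives $\varphi(x)=\varphi(0)$. ∎

### Example 2. The function $\Gamma(\varphi)$ need not be uniformly continuous

*With $g=1$, there are an admissible $f$ and a function $\varphi\in D(\mathcal K)$ such that $\varphi$ and $\mathcal K\varphi$ are Lipschitz, but $\mathcal K\varphi^2$ is not uniformly continuous on $E$.*

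*Proof.* **The drift.** Let $\zeta:\mathbb R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Put $n_j=2^{9^j}$ and $\Lambda_j=n_j^8$, and define

$$f(0)=0,\qquad f'(\rho)=-\sum_{j\ge1}\Lambda_j\,\zeta\big(j(|\rho|-n_j)\big).$$

Then $f$ is smooth, odd and nonincreasing, with $f'=O(|\rho|^8)$ and $f''=O(|\rho|^9)$. So the hypotheses of [4] hold with $m=11$. Moreover,

$$\begin{aligned}|f'(\rho)|&\le n_j&&\text{if }|\rho|\le n_j,\\ f'(\rho)&\le-\Lambda_j&&\text{if }|\rho|\ge n_j+1/j,\\ |f(\rho)|&\le5\Lambda_j/j&&\text{if }|\rho|\le n_j+4/j.\end{aligned} \tag{13}$$

**The function.** The noise is additive, so $z\mapsto X^z_t$ is differentiable path by path. Its derivative $J^z_t$ is the solution operator of $\eta'=A\eta+f'(X^z)\eta$, a positivity-preserving contraction on $H$.

Let $\psi=\arctan\langle\cdot,e_1\rangle$, $\varphi=R_1\psi$ and $u=\nabla\varphi(0)$. Both $\varphi$ and $\mathcal K\varphi=\varphi-\psi$ are Lipschitz. Also $u\ne0$, because

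$$\langle u,e_1\rangle=\int_0^\infty e^{-t}\,\mathbb E\,\frac{\langle J^0_te_1,e_1\rangle}{1+\langle X^0_t,e_1\rangle^2}\,dt>0 .$$

**The points.** Put

$$\phi_j(\xi)=(-1)\vee\big(j\sin(\pi n_j\xi)\big)\wedge1,\qquad x_j=(n_j-1/j)\,\phi_j,\qquad y_j=(n_j+3/j)\,\phi_j .$$

Then $\|x_j-y_j\|_\infty\to0$, and the measure of $F_j=\{|\phi_j|<1\}$ tends to $0$.

Let $t_j=n_j^{-3/2}$ and $\gamma_s=\int_0^sS_{s-r}\,dW_r$. The paths of $\gamma$ are Hölder continuous in $E$. So the event $\Omega_j=\{\sup_{s\le t_j}\|\gamma_s\|_\infty\le1/(2j)\}$ has probability tending to $1$. The pathwise estimates below hold on $\Omega_j$, for $s\le t_j$.

Let $z\in\{x_j,y_j\}$, and let $\bar X$ be the solution started at $z$ without noise. Then $d=X^z-\bar X-\gamma$ solves $d'=Ad+a(d+\gamma)$, with $d_0=0$ and $a\le0$. The maximum principle gives $|d|\le1/(2j)$.

By odd symmetry, $\bar X$ vanishes at the multiples of $1/n_j$. Comparison with the heat equation between these points gives $|\bar X_s|\le|S_sz|$. Hence

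$$\|X^z_s\|_\infty\le\frac1j+\min\big\{\|z\|_\infty,\ 2jn_je^{-\pi^2n_j^2s}\big\}. \tag{14}$$

At $s=t_j$ the right side tends to $0$. So (10), the chain rule and the continuity of $\nabla\varphi$ at $0$ give

$$\nabla\varphi(z)=\nabla P_{t_j}\varphi(z)+o(1)=\mathbb E\big[\mathbf 1_{\Omega_j}(J^z_{t_j})^*u\big]+o(1)\quad\text{in }H. \tag{15}$$

**The case $z=x_j$.** By (13) and (14), $|f'(X^z_s)|\le n_j$. Thus $J^z_{t_j}-S_{t_j}$ has operator norm at most $n_jt_j\to0$. By (15), $\nabla\varphi(x_j)\to u$.

**The case $z=y_j$.** Put $\tau=1/(5\Lambda_j)<t_j$. The function $z$ has Lipschitz constant $O(jn_j^2)$, so $\|S_sz-z\|_\infty=O(jn_j^{-2})$ for $s\le\tau$. For large $j$, the mild formula, (13) and (14) give

$$\|X^z_s-z\|_\infty\le O(jn_j^{-2})+\frac1j+\frac1{2j}\le\frac2j,\qquad s\le\tau .$$

So $f'(X^z_s)\le-\Lambda_j(1-\mathbf 1_{F_j})$ for $s\le\tau$, and $f'(X^z_s)\le0$ afterwards. By comparison,

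$$|(J^z_{t_j})^*u|\le e^{\tau(A-\Lambda_j+\Lambda_j\mathbf 1_{F_j})}\,S_{t_j-\tau}|u| .$$

By Duhamel's formula, the $H$-norm of the right side is at most

$$e^{-1/5}\|u\|+\tfrac15\sup_{s\le t_j}\big\|\mathbf 1_{F_j}S_s|u|\big\|=e^{-1/5}\|u\|+o(1).$$

We conclude from (15) that $\Gamma(\varphi)(x_j)\to\|u\|^2$, whereas $\limsup_j\Gamma(\varphi)(y_j)\le e^{-2/5}\|u\|^2$. So $\Gamma(\varphi)$ is not uniformly continuous, and by (3) neither is $\mathcal K\varphi^2$. ∎
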